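\documentclass[a4paper,11pt,DIV=14,headsepline,parskip=half-,abstract=true]{scrartcl}

\usepackage[centertags]{amsmath}
\usepackage[utf8]{inputenc}
\usepackage{enumerate,amsfonts,amssymb,amsthm,cite}
\usepackage[colorlinks]{hyperref}

\title{A sharp comparison theorem for Perelman's entropy and dynamical stability of round spheres in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
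\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\Id}{\operatorname{Id}}
\providecommand{\abs}[1]{\lvert #1\rvert}
\providecommand{\norm}[1]{\lVert #1\rVert}

\begin{document}
\maketitle
\begin{abstract}
We prove that in every dimension $n\geq3$ the unit round sphere is the unique maximiser of Perelman's entropy up to scale $\tau$ among all closed manifolds with scalar curvature at least $n(n-1)$, for every $\tau$ below a dimensional constant. The scalar curvature bound is needed only in the spectral sense. Almost maximisers converge to a round metric under the normalised Ricci flow, and we determine the optimal order of the admissible entropy deficit. This gives a differentiable sphere theorem in all dimensions whose only hypothesis is a lower bound on entropy. In dimension four, the asymptotically optimal threshold is the entropy of the round cylinder. The corresponding statements at the scale $\tau=\frac1{2(n-1)}$ form a conjecture of B.~Wang, which we do not settle.
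\end{abstract}

\section{Introduction and main results}

The entropy functionals of Perelman \cite{Per} were designed to be monotone along Ricci flow, but they can also serve as a substitute for volume when no bound on the Ricci curvature is available. One may therefore hope for entropy versions of the two basic facts about volume under the condition $\Ric\geq n-1$: the round sphere is the unique maximiser, and almost maximisers are diffeomorphic to spheres \cite{CC}.

B.~Wang \cite[Conjecture 9.3]{BWa} conjectured that the round sphere maximises the $\nu$-entropy among closed $n$-manifolds, and that the normalised Ricci flow deforms every almost maximiser to a round sphere. He proved convergence of the flow under a Ricci lower bound and almost maximal volume \cite[Theorem 1.4]{BWa}, and proposed that such hypotheses should be replaceable by conditions on entropy alone. Buzano and S.~Wang \cite{BW} recently confirmed the conjecture for $n\leq3$. Their argument relies on the structure of three-dimensional singularity models, which has no counterpart for $n\geq4$.

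In this article, we prove a sharp entropy comparison theorem and the corresponding dynamical stability in all dimensions. Let $g_0$ be the unit round metric on $\Sph^n$, let $\lambda(g)$ be the lowest eigenvalue of $-4\Delta_g+R_g$, and let
\begin{equation*}
	\nu(g,\tau)=\inf_{0<s\leq\tau}\mu(g,s)
\end{equation*}
be the \emph{entropy up to scale $\tau$}, as in \cite{BWa,LNN}. We fix the scale of $g$ by requiring
\begin{equation}\label{eq.lambda}
	\lambda(g)\geq n(n-1).
\end{equation}
This holds if $R_g\geq n(n-1)$, and it can be achieved by rescaling whenever $\nu(g)>-\infty$. Under \eqref{eq.lambda}, the $\W$-functional is nondecreasing in $\tau$ for $\tau\geq\bar\tau=\frac1{2(n-1)}$, so $\nu(g)=\nu(g,\bar\tau)$. Wang's conjecture is thus the case $\tau=\bar\tau$ of the following assertion: \emph{subject to \eqref{eq.lambda}, the metric $g_0$ maximises $\nu(\cdot,\tau)$, and almost maximisers flow to round spheres.} We prove this assertion for all $\tau$ in an interval depending only on the dimension.

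\begin{thm}[Sharp entropy comparison]\label{thm.main1}
For every $n\geq3$ there exists $\tau_n>0$ such that every closed Riemannian $n$-manifold $(M,g)$ with $\lambda(g)\geq n(n-1)$ satisfies
\begin{equation*}
	\nu(g,\tau)\leq\nu(g_0,\tau)\qquad\text{for all }0<\tau\leq\tau_n.
\end{equation*}
If equality holds for one such $\tau$, then $(M,g)$ is isometric to $(\Sph^n,g_0)$.
\end{thm}

There is no assumption on the topology of $M$, on its Ricci curvature, or on the distance from $g$ to $g_0$. The maximal value satisfies $\nu(g_0,\tau)=-\frac{n(n-1)}3\tau^2+o(\tau^2)$, and our stability result allows a deficit which is a fixed fraction of this value.

\begin{thm}[Ricci flow stability in dimension $n\geq3$]\label{thm.main2}
For every $n\geq3$ there exists $\delta_n>0$ with the following property. Let $(M,g)$ be a closed Riemannian $n$-manifold with $\lambda(g)\geq n(n-1)$ and
\begin{equation*}
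	\nu(g,\tau)\geq\nu(g_0,\tau)-\delta_n\tau^2
\end{equation*}
for some $0<\tau\leq\tau_n$. Then the volume-normalised Ricci flow starting at $g$ exists for all time and converges exponentially to a metric of constant positive curvature. Moreover, there is $\delta(n,\tau)>0$ such that $M$ is diffeomorphic to $\Sph^n$ if $\nu(g,\tau)\geq\nu(g_0,\tau)-\delta(n,\tau)$.
\end{thm}

The order $\tau^2$ cannot be improved, see Remark \ref{rem.cylinder}. We stress that $\tau_n$ comes from compactness arguments. We do not reach $\tau=\bar\tau$, and so we do not prove Wang's conjecture itself for $n\geq4$. We do, however, obtain the replacement of geometric hypotheses by entropy that he proposed.

\begin{cor}[Sphere theorem from entropy alone]\label{cor.profile}
For every $n\geq3$ there exists $\delta>0$ such that every closed Riemannian $n$-manifold with
\begin{equation*}
	\mu(g,\tau)\geq\mu(g_0,\tau)-\delta\qquad\text{for all }\tau>0
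\end{equation*}
is diffeomorphic to $\Sph^n$, and its volume-normalised Ricci flow converges to a round metric.
\end{cor}

As a geometric application, the Ricci bound in Bishop's inequality and in the volume sphere theorem can be weakened to two of its consequences, a scalar curvature bound and an approximate L\'evy--Gromov inequality. Write $V_n=\Vol(\Sph^n,g_0)$.

\begin{cor}[Volume comparison without Ricci bounds]\label{cor.volume}
For every $n\geq3$ there exists $\delta>0$ with the following property. Let $(M^n,g)$ be closed with $R_g\geq n(n-1)$, and suppose that
\begin{equation*}
	\frac{\Area(\partial\Omega)}{\Vol(M)}\geq(1-\delta)\frac{\Area(\partial\Omega^*)}{V_n}
\end{equation*}
for every smoothly bounded open set $\Omega\subset M$, where $\Omega^*\subset\Sph^n$ is a ball with the same volume fraction. Then $\Vol(M)\leq V_n$. If $\Vol(M)\geq(1-\delta)V_n$, then $M$ is diffeomorphic to $\Sph^n$ and the volume-normalised Ricci flow converges to a round metric.
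\end{cor}

In dimension three, the threshold for dynamical stability found in \cite{BW} is the entropy of the round cylinder. In dimension four, the cylinder gives the asymptotically sharp threshold at small scales. For comparison, $\nu(g_0,\tau)=-4\tau^2+o(\tau^2)$ when $n=4$.

\begin{thm}[Optimal threshold in dimension $n=4$]\label{thm.main3}
For every $\eps\in(0,1)$ there exists $\tau_\eps>0$ with the following property. If $(M^4,g)$ is closed, $\lambda(g)\geq12$ and
\begin{equation*}
	\nu(g,\tau)\geq-(8-\eps)\tau^2\qquad\text{for some }0<\tau\leq\tau_\eps,
\end{equation*}
then $M$ is diffeomorphic to $\Sph^4$ or $\mathbb{RP}^4$. If moreover $R_g\geq12$, the volume-normalised Ricci flow converges to a metric of constant curvature. Both statements fail on $\Sph^3\times\Sph^1$ if $8-\eps$ is replaced by $8+\eps$.
\end{thm}

\subsection{Comparison to previous rigidity and stability results}

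The closest earlier result is due to Cheng \cite{Che}. For a \emph{fixed} smooth metric and a point $p$, he constructed test functions with $\W=-\frac16\abs{\Rm}^2(p)\tau^2+o(\tau^2)$. He deduced that a metric with $R\geq n(n-1)$ and $\mu(g,\tau)\geq\mu(g_0,\tau)-o(\tau^2)$ as $\tau\to0$ has constant curvature one. The scales at which this expansion is accurate depend on the metric, so it gives neither an inequality at a prescribed scale nor a stability statement. In Theorems \ref{thm.main1} and \ref{thm.main2} the scale is fixed first, and the curvature of $g$ may be arbitrarily large. Proposition \ref{prop.sharp} below is a uniform version of Cheng's curvature estimate, with the same constant, along the Ricci flow.

Almost Euclidean entropy is known to regularise the flow, by work of Perelman \cite{Per}, Hein and Naber \cite{HN}, Wang \cite{BWa}, and Lee, Naber and Neumayer \cite{LNN}. The last of these papers also proves stability of flat tori under lower bounds on scalar curvature and entropy. We use this theory as an input. Its model is flat space, whereas we must distinguish the sphere from competitors whose entropy is of the same order $\tau^2$.

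Wang's convergence theorem was extended to integral Ricci bounds by Ma and Wang \cite{MW}. Jiang, Li and Wang \cite{JLW} combined this extension with rearrangement to prove Bray's conjecture, which says that $\Vol(M)\leq V_n$ if $R\geq n(n-1)$ and $\Ric\geq(1-\delta)(n-1)$. By the L\'evy--Gromov inequality, Corollary \ref{cor.volume} contains this volume bound, as well as the convergence statement in \cite[Theorem 1.4]{BWa}. Its proof follows \cite{JLW}, with Theorem \ref{thm.main2} in place of \cite{MW}.

Finally, unlike Colding's theorem \cite{Col}, our results do not assert Gromov--Hausdorff closeness of the initial metric. The examples of \cite[Theorem 1.2]{BW} show that entropy can fail to detect a definite distortion of distances when $n\geq3$.

\subsection{Outline of the proofs and organisation of the article}

After rescaling to $\tau=1$, the model is a sphere of small curvature $\kappa$. Its entropy is attained by a radial function $v_\kappa$, which may be centred at any point. We transplant $v_\kappa$ to every point $x\in M$ and \emph{average the resulting values of $\W$ over $x$}.

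For metrics with small curvature, the term of first order in the deviation from constant curvature can be averaged exactly, because the geodesic flow preserves the Liouville measure. This device goes back to the Berger--Green theorem on conjugate points \cite{Gre}. The result is a multiple of the mean scalar curvature excess, and it has the right sign. After a correction of the test functions, the second order term is close to the second variation of $\mu$ at the Gaussian soliton, which is negative. All errors are small \emph{relative to the square of the deviation}. This is why we obtain an exact inequality.

A general metric must first be smoothed by the flow, and here Perelman's monotonicity loses too much. Indeed, at scales $\tau<\bar\tau$ it is strict even on the round sphere. Instead, we solve the conjugate heat equation only for the \emph{mean density} of the whole family of test functions, and transport every member along the resulting vector field. On the sphere nothing is lost. In general, there is an error governed by the Fisher information tensor of the family. We absorb it using the second variation and the increase of Perelman's $\mathcal F$-functional.

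Section \ref{sec.prelim} fixes notation. Section \ref{sec.gauss} treats the Gaussian soliton and derives a sharp curvature estimate, and Section \ref{sec.sphere} describes $v_\kappa$. We construct the family of test functions in Section \ref{sec.smooth} and transport it in Section \ref{sec.general}, proving Theorem \ref{thm.main1}. The stability results are proved in Section \ref{sec.dynamical}.

\section{Preliminaries and notation}\label{sec.prelim}

Manifolds are connected, $\abs{\Rm}^2=R_{ijkl}R^{ijkl}$, and $c,C$ denote positive constants depending only on $n$ unless indicated otherwise. For compactly supported $v\geq0$ with $\int v^2dV_g=1$, let
\begin{equation*}
	\W(g,v,\tau)=\int\big(\tau(4\abs{\nabla v}^2+Rv^2)-v^2\log v^2\big)\,dV_g-n-\frac n2\log(4\pi\tau).
\end{equation*}
On a closed manifold, $\mu(g,\tau)=\inf_v\W(g,v,\tau)$ and $\nu(g)=\inf_\tau\mu(g,\tau)$. We abbreviate $\W(g,v)=\W(g,v/\norm v_{L^2(g)},1)$. By \cite{Per}, we have $\mu(\alpha g,\alpha\tau)=\mu(g,\tau)$ for $\alpha>0$, $\lim_{\tau\to0}\mu(g,\tau)=0$, and
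\begin{equation}\label{eq.monotone}
	\mu(g(t),\tau)\geq\mu(g(0),\tau+t)
\end{equation}
along Ricci flow. We also use Perelman's first variation formula: if $\partial_tg=-2E$ and the probability measure $v^2dV_g$ is fixed, then
\begin{equation}\label{eq.firstvar}
	\frac d{dt}\W(g,v)=2\int\big\langle\Ric-\nabla^2\log v^2-\tfrac12g,\,E\big\rangle\,v^2\,dV_g.
\end{equation}
Here $-v^2\nabla^2\log v^2$ means $4\,dv\otimes dv-\nabla^2(v^2)$.

The next lemma is a variant of the covering argument in \cite[Section 5]{BW}.

\begin{lem}[Pushing forward test functions]\label{lem.push}
Let $\Phi:U\to(M,g)$ be a local diffeomorphism into a closed manifold, and let $0\leq v\in C_c^\infty(U)$ be nonzero. Then $\mu(g,1)\leq\W(\Phi^*g,v)$. If $\Phi$ is a finite covering of degree at least two and $\min v^2\geq q\max v^2$, then $\mu(g,1)\leq\W(\Phi^*g,v)-\log(1+q)$.
\end{lem}

\begin{proof}
Normalise $v$ and set $V(y)^2=\sum_{\Phi(z)=y}v(z)^2$. This preserves the $L^2$-norm and the scalar curvature term, and it does not increase the Dirichlet energy, by Cauchy--Schwarz. Hence
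\begin{equation*}
	\W(g,V)-\W(\Phi^*g,v)\leq\int_Uv^2\log\frac{v^2}{V^2\circ\Phi}\,dV.
\end{equation*}
The fraction is at most $1$, and at most $(1+q)^{-1}$ in the second case.
\end{proof}

\begin{prop}[Theorem 1.2 of \cite{BWa}, closed case]\label{prop.pseudo}
For every $\eps>0$ there exists $\delta(n,\eps)>0$ such that if $(M^n,g)$ is closed and $\nu(g,1)\geq-\delta$, then the Ricci flow starting at $g$ exists on $[0,1]$, with $\abs{\Rm}\leq\eps/t$ and injectivity radius at least $\sqrt t/\eps$.
\end{prop}

By Shi's estimates \cite{Shi}, we then also have $\abs{\nabla^j\Rm}\leq C_j\eps t^{-1-j/2}$ when $\eps\leq1$.

On a closed manifold, $dx$ denotes the volume measure \emph{normalised to have mass one}. We use polar coordinates $(r,\omega)$ on $T_xM$, and write $J_x(r,\omega)$ for the signed Jacobian of $(r,\omega)\mapsto\exp_x(r\omega)$. For fixed $r$, let $y=\exp_x(r\omega)$ and let $\eta\in T_yM$ be the initial direction of the reversed geodesic. Then
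\begin{equation}\label{eq.Liouville}
	(x,\omega)\mapsto(y,\eta)\ \text{ preserves }d\omega\,dx,\qquad\text{and}\qquad J_x(r,\omega)=J_y(r,\eta).
\end{equation}
The first statement is Liouville's theorem, and the second follows from the constancy of the Wronskian of Jacobi fields.

\section{The Gaussian soliton and a sharp curvature estimate}\label{sec.gauss}

On $(\R^n,g_E)$, let $r=\abs z$, $v_E^2=(4\pi)^{-n/2}e^{-r^2/4}$ and $d\gamma=v_E^2\,dz$. We call a symmetric two-tensor $h\in C^3$ \emph{admissible} if $h(z,\cdot)=0$ and if $h$ and its derivatives grow at most exponentially. Such tensors arise as variations of $g_E$ in normal coordinates. We write $\Rm'(h)$, $\Ric'(h)$ and $R'(h)$ for the linearised curvatures, and set
\begin{equation*}
	\norm\xi_*^2=\int_0^\infty\int_{\Sph^{n-1}}\abs{\xi(r\omega)}^2e^{-3r}\,d\omega\,dr.
\end{equation*}
For $\varphi\in C_c^\infty(\R^n)$, let $Q(h,\varphi)$ be the coefficient of $s^2$ in $\W(g_E+sh,(1+s\varphi)v_E)$, obtained by expanding under the integral signs. The constant and linear coefficients vanish.

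\begin{lem}[Second variation at the Gaussian]\label{lem.gauss}
Let $h$ be admissible. Then $Q(h,\cdot)$ extends continuously to $W^{1,2}(\gamma)$, and there are $\varphi_h\in W^{1,2}(\gamma)$ and $G(h)\geq0$ with the following properties.
\begin{enumerate}[(i)]
\item $Q(h,\varphi_h)\leq-G(h)\leq-\frac16\abs{\int\Rm'(h)\,d\gamma}^2$. If $G(h)=0$, then $\Rm'(h)\equiv0$.
\item For all $0<\ell\leq1$,
\begin{equation*}
	\ell^2\int_{B_1}\abs{\Rm'(h)}^2dz\leq C\ell^4\int_{B_2}\abs{\nabla\Rm'(h)}^2dz+CG(h).
\end{equation*}
\item For every $\theta>0$ there is $C_\theta=C(n,\theta)$ such that
\begin{equation*}
	\norm{\varphi_h}_{W^{1,2}(\gamma)}^2+\sum_{j=0}^2\Big|\int z^{\otimes j}\tr h\,d\gamma\Big|^2\leq\theta\norm{\Rm'(h)}_*^2+C_\theta G(h).
\end{equation*}
\end{enumerate}
\end{lem}

\begin{proof}
Let $\dv_\gamma$ and $\Delta_\gamma$ be the weighted divergence and Laplacian. The first variation of the normalised measure is $b\,d\gamma$, where $b$ is $2\varphi+\frac12\tr h$ minus its mean. Since we are at a critical point, $Q$ depends only on $(h,b)$. With $f=-\log v^2$, the linearisations of $\Ric+\nabla^2f-\frac12g$ and of $2\Delta f-\abs{\nabla f}^2+R+f$ are, respectively,
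\begin{equation*}
	-\tfrac12\Delta_\gamma h+\tfrac12\mathcal L_{\dv_\gamma h}g_E-\nabla^2b\qquad\text{and}\qquad\dv_\gamma\dv_\gamma h-2\Delta_\gamma b-b.
\end{equation*}
As in \cite{CHI,CZ}, this gives
\begin{equation}\label{eq.Q}
	Q=q(h,b):=\int\Big(-\tfrac14\abs{\nabla h}^2+\tfrac12\abs{\dv_\gamma h}^2-\langle\dv_\gamma h,\nabla b\rangle+\abs{\nabla b}^2-\tfrac12b^2\Big)d\gamma.
\end{equation}
The form $q$ is continuous on $W^{1,2}(\gamma)$. By diffeomorphism invariance and approximation, its kernel contains $(\mathcal L_Vg_E,\dv_\gamma V)$ for every polynomial vector field $V$.

Expand $h=\sum h_k$ and $b=\sum b_k$ by Hermite degree. The operator $\nabla$ lowers the degree by one and $\dv_\gamma$ raises it by one. Thus $q(h,b)=\sum_kq(h_k,b_{k+2})$, with no contribution from $b_1$. Decompose orthogonally $h_k=\tilde h_k+\mathcal L_{V_k}g_E$, where $V_k$ has Hermite degree $k+1$ and $\dv_\gamma\tilde h_k=0$. Put
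\begin{equation*}
	\tilde h=\sum_k\tilde h_k\in W^{1,2}(\gamma),\qquad G(h)=\frac14\int\abs{\nabla\tilde h}^2d\gamma.
\end{equation*}
Taking $b_{k+2}=\dv_\gamma V_k$ for $k\leq k_0$ and letting $k_0\to\infty$ shows that $\inf_\varphi Q(h,\varphi)\leq-G(h)$.

Moreover, $\Rm'(h)=\Rm'(\tilde h)$ as distributions, and $\Rm'(\tilde h)$ consists of first derivatives of $\nabla\tilde h$. Consequently,
\begin{equation}\label{eq.weak}
	\Big|\int\langle\Rm'(h),\xi\rangle\,dz\Big|^2\leq C_\xi G(h)\qquad\text{for every }\xi\in C_c^\infty.
\end{equation}
For the same reason, the mollification of $\Rm'(h)$ at scale $\ell$ has squared $L^2(B_1)$-norm at most $C\ell^{-2}G(h)$. It differs from $\Rm'(h)$ in $L^2(B_1)$ by at most $C\ell\norm{\nabla\Rm'(h)}_{L^2(B_2)}$. This proves (ii).

Let $P=\int\Rm'(h)\,d\gamma=\Rm'(h_2)$. The tensor $-\frac13P_{ikjl}(z^kz^l-2\delta^{kl})$ has Hermite degree two, lies in the kernel of $\dv_\gamma$, and has linearised curvature $P$. A tensor on $\R^n$ with vanishing linearised curvature is a Lie derivative of $g_E$, so this tensor equals $\tilde h_2$. The first Bianchi identity gives
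\begin{equation*}
	\int\abs{\nabla\tilde h_2}^2d\gamma=\int\abs{\tilde h_2}^2d\gamma=\frac49\big(\abs P^2+P_{ikjl}P_{iljk}\big)=\frac23\abs P^2.
\end{equation*}
Hence $G(h)\geq\frac16\abs P^2$.

It remains to find and estimate the minimiser $\varphi_h$. Since $h(z,\cdot)=0$, formula \eqref{eq.Q} and the linearised Jacobi equation give, for $\varphi$ of mean zero,
\begin{gather*}
	Q(h,\varphi)=Q(h,0)+\int\big(2F\varphi+4\abs{\nabla\varphi}^2-2\varphi^2\big)d\gamma,\qquad F=R'(h)+\tfrac r2\partial_r\tr h,\\
	\tr h(r\omega)=-2\int_0^rt\Big(1-\frac tr\Big)\Ric'(h)_{t\omega}(\omega,\omega)\,dt.
\end{gather*}
The function $F$ has no component of degree one, because $b_1$ does not contribute to $q$. In degrees at least two, $\int\abs{\nabla\varphi}^2d\gamma\geq\int\varphi^2d\gamma$. So there is a minimiser $\varphi_h$ with $\norm{\varphi_h}_{W^{1,2}(\gamma)}\leq C\norm F_{W^{-1,2}(\gamma)}$. This completes (i).

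The displayed formulas express $F,\tr h\in L^2(\gamma)$ as bounded linear functions of $\Rm'(h)$ with respect to $\norm\cdot_*$. The inclusion $L^2(\gamma)\subset W^{-1,2}(\gamma)$ is compact. Hence the left side of (iii) is at most $\norm{K\Rm'(h)}^2$ for a fixed compact operator $K$. Approximate $K$ in norm by an operator of finite rank, whose coefficients are pairings with tensors in $C_c^\infty(\R^n\setminus\{0\})$. Then \eqref{eq.weak} yields (iii).
\end{proof}

\begin{prop}[Sharp curvature estimate]\label{prop.sharp}
For every $\eps>0$ there is $\delta_0(n,\eps)>0$ such that if $(M^n,g)$ is closed and $\nu(g,1)\geq-\delta$ with $0<\delta\leq\delta_0$, then its Ricci flow satisfies
\begin{equation*}
	t^2\abs{\Rm}^2\leq C(n)\delta\quad\text{on }M\times[0,1],\qquad\abs{\Rm}^2\leq(6+\eps)\delta\quad\text{at }t=1.
\end{equation*}
\end{prop}

\begin{proof}
Consider first closed pointed manifolds $(M_i,g_i,x_i)$ with $\mu(g_i,1)\geq-\delta_i$ and $\abs{\nabla^j\Rm}=O(K_i)$ for $j\leq4$, where $K_i\to0$. On the ball of radius $\log(1/K_i)$, the tensors $h_i=K_i^{-1}(\exp_{x_i}^*g_i-g_E)$ and their first four derivatives are bounded by a fixed polynomial in $r$. A subsequence converges in $C^3_{\mathrm{loc}}$ to an admissible $h$. For $\varphi\in C_c^\infty$, cut off $(1+K_i\varphi)v_E$ near the boundary of this ball. The resulting value of $\W$ is $K_i^2Q(h,\varphi)+o(K_i^2)$. By Lemmas \ref{lem.push} and \ref{lem.gauss},
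\begin{equation}\label{eq.Gbound}
	G(h)\leq\liminf_{i\to\infty}\delta_i/K_i^2.
\end{equation}

Now take Ricci flows with $\nu(g_i,1)\geq-\delta_i$ and $\delta_i\to0$. Let $K_i$ be the maximum of $t\abs{\Rm}$ on $M_i\times[0,\frac12]$, attained at $(x_i,t_i)$. Proposition \ref{prop.pseudo} gives $K_i\to0$. Suppose that $K_i^2/\delta_i\to\infty$. By \eqref{eq.monotone} and Shi's estimates, \eqref{eq.Gbound} applies to $t_i^{-1}g_i(t_i)$ and gives $G(h)=0$. This contradicts $\abs{\Rm'(h)(0)}=1$. The first estimate thus holds on $[0,\frac12]$, and it extends to $[0,1]$ by the maximum principle.

For the second estimate, fix $t_0\in(0,1)$ and any points $x_i$. In normal coordinates for $g_i(t_0)$, the tensors $\delta_i^{-1/2}\Rm$ subconverge to a bounded solution $P$ of the heat equation on $\R^n\times[t_0,1]$. Apply \eqref{eq.Gbound} to $(1-t_0)^{-1}g_i(t_0)$ with $K_i=\sqrt{\delta_i}$. As $v_E^2$ is the heat kernel at time one, $\int\Rm'(h)\,d\gamma=(1-t_0)P(0,1)$. Lemma \ref{lem.gauss}(i) gives $(1-t_0)^2\abs{P(0,1)}^2\leq6$. Since $t_0$ is arbitrary, the claim follows.
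\end{proof}

\section{Entropy minimisers on large round spheres}\label{sec.sphere}

From now on, $\kappa>0$ is small and
\begin{equation*}
	g_\kappa=\kappa^{-1}g_0,\qquad a=(n-1)\kappa,\qquad D=\pi/\sqrt\kappa,\qquad\mu_\kappa=\mu(g_\kappa,1)=\mu(g_0,\kappa).
\end{equation*}
Thus $g_\kappa$ has Ricci curvature $a$ and diameter $D$. By \cite{Rot} and rearrangement, $\mu_\kappa$ is attained by a smooth positive normalised function $v_\kappa$, which is a nonincreasing function of the distance $r$ from a pole. We write
\begin{equation*}
	v_\kappa^2=(4\pi)^{-n/2}e^{-k},\qquad c_\kappa=\frac1n\int\abs{\nabla k}^2v_\kappa^2\,dV,\qquad\beta=1-2a-2c_\kappa.
\end{equation*}
Note that
\begin{equation}\label{eq.beta}
	\partial_\tau\big|_{\tau=1}\W(g_\kappa,v_\kappa,\tau)=-\frac n2\beta.
\end{equation}

\begin{lem}[Properties of the minimisers]\label{lem.sphere}
Let $n\geq2$. The following hold uniformly for small $\kappa$.
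\begin{enumerate}[(i)]
\item $\abs{\nabla^jk}\leq C_j(1+r)^{C_j}$ for all $j\geq0$, and $v_\kappa\leq C_Le^{-Lr}$ for all $L>0$.
\item In normal coordinates, $v_\kappa\to v_E$ in $C^\infty_{\mathrm{loc}}$ as $\kappa\to0$.
\item $0\leq\beta\leq C\kappa^2$.
\item $\nu(g_0,\kappa)=\mu_\kappa=-\frac{n(n-1)}3\kappa^2+o(\kappa^2)$.
\end{enumerate}
\end{lem}

\begin{proof}
The Euler--Lagrange equation is
\begin{equation}\label{eq.EL}
	2\Delta k-\abs{\nabla k}^2+na+k-n=\mu_\kappa,
\end{equation}
where $\mu_\kappa\to0$. Applying $\Delta$ and Bochner's formula, we find $0\geq\frac2n(\Delta k)^2-\Delta k$ at a maximum of $\Delta k$. Hence $\Delta k\leq\frac n2$, and so $\abs{\nabla k}^2\leq k+C$. At the pole, $\Delta k\geq0$ gives $k\leq C$. Therefore $-C\leq k\leq C(1+r^2)$ and $\abs{\nabla k}\leq C(1+r)$. Elliptic estimates bound the higher derivatives.

Since $v_\kappa$ is monotone and normalised, $k\geq n\log r-C$. Write \eqref{eq.EL} as $4\Delta v_\kappa=(k+na-n-\mu_\kappa)v_\kappa$ and multiply by $e^{2Lr}v_\kappa$. Integration gives
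\begin{equation*}
	\int(k-C-4L^2)e^{2Lr}v_\kappa^2\,dV\leq0,
\end{equation*}
and hence $\int e^{2Lr}v_\kappa^2\,dV\leq C_L$. Together with the gradient bound, this proves (i).

Let $T=\nabla^2k+(a-\frac12)g_\kappa$. Differentiating \eqref{eq.EL} gives $\dv(v_\kappa^2T)=0$, so $T$ is orthogonal to all Hessians in $L^2(v_\kappa^2dV)$. Pairing with $\nabla^2k$, we obtain
\begin{equation}\label{eq.T}
	\norm T^2=\Big(\frac12-a\Big)\frac n2\beta,\qquad\text{and also}\qquad\norm T\leq\big\|\nabla^2q+(a-\tfrac12)g_\kappa\big\|\quad\text{for all }q\in C^\infty(\Sph^n).
\end{equation}
Take $q=(\frac12-\frac23a)w+\frac\kappa{12}w^2$, where $w=\kappa^{-1}(1-\cos\sqrt\kappa r)$. Since $\nabla^2w=(1-\kappa w)g_\kappa$,
\begin{equation*}
	\nabla^2q+(a-\tfrac12)g_\kappa=\frac a3g_\kappa-\frac{\kappa r^2}6(g_\kappa-dr^2)+O\big(\kappa^2(1+r^4)\big).
\end{equation*}
Thus $\norm T\leq C\kappa$, which gives (iii). Any limit of $k$ has Hessian $\frac12g_E$ and a minimum at the origin, and no mass is lost, by (i). This gives (ii).

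Using $\int r^2d\gamma=2n$ and $\int r^4d\gamma=4n(n+2)$, we can now improve the estimate to $\norm T^2\leq\frac{n(n-1)}3\kappa^2+o(\kappa^2)$. The function $\mu_\kappa+\frac n2\log\kappa$ is concave in $\kappa$, hence locally Lipschitz. By \eqref{eq.beta} and \eqref{eq.T}, almost everywhere
\begin{equation*}
	0\geq\kappa\frac{d\mu_\kappa}{d\kappa}=-\frac n2\beta\geq-\frac{2n(n-1)}3\kappa^2-o(\kappa^2).
\end{equation*}
Integration gives the first equality and the lower bound in (iv). The upper bound follows from Proposition \ref{prop.sharp}; see also \cite{Che}.
\end{proof}

\section{Entropy comparison for metrics of small curvature}\label{sec.smooth}

In this section $n\geq3$, and $(M,g)$ is a closed $n$-manifold with
\begin{equation}\label{eq.small}
	0<\kappa\leq\eps,\qquad\abs{\nabla^j\Rm}\leq\eps\quad\text{for }0\leq j\leq4.
\end{equation}
We do not assume that the curvature is comparable to $\kappa$. The deviation from constant curvature is measured by
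\begin{gather*}
	Z_{ijkl}=R_{ijkl}-\kappa(g_{ik}g_{jl}-g_{il}g_{jk}),\qquad S=R-na,\\
	N(x)=\max_{y\in M}e^{-d(x,y)}\sum_{j=0}^4\abs{\nabla^jZ}(y),\qquad\cN=\int_MN^2\,dx.
\end{gather*}
We call $(M,g)$ \emph{almost round} if $N(x)\leq e^{-10D}$ for some $x$. In this case $\abs Z\leq e^{-8D}\ll\kappa$ on $B(x,2D)$. Myers' argument then shows that this ball is all of $M$ and that $\pi_1(M)$ is finite.

\begin{defn}
A \emph{family of test functions} assigns to each $x\in M$, measurably, a local diffeomorphism $\Phi_x:U_x\to M$ and a function $0\leq v_x\in C_c^\infty(U_x)$ of norm one in $L^2(\Phi_x^*g)$. The \emph{mean} of tensors $T_x$ on $U_x$ is the tensor on $M$ given by
\begin{equation*}
	[T_x](y)=\int_M\sum_{\Phi_x(z)=y}T_x(z)\,dV_g(x).
\end{equation*}
The \emph{density} and the \emph{Fisher tensor} of the family are $m=[v_x^2]$ and $I=m^{-1}[4\,dv_x\otimes dv_x]$.
\end{defn}

Note that $\int m\,dx=1$. On $(\Sph^n,g_\kappa)$, the rotations of $v_\kappa$ form a family with $m=1$ and $I=c_\kappa g_\kappa$. We therefore set
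\begin{equation*}
	\cB=\int_M\big(\abs{m-1}^2+\abs{\nabla m}^2+\abs{I-c_\kappa g}^2\big)\,dx.
\end{equation*}

\begin{prop}[Averaged comparison]\label{prop.family}
For all $\theta,\sigma\in(0,1)$ there exists $\eps(n,\theta,\sigma)>0$ with the following property. Assume \eqref{eq.small}, and assume that $M$ is simply connected if it is almost round. Then there are a family of test functions and a number $\cG\geq0$ such that
\begin{align}
	\int_M\W(\Phi_x^*g,v_x)\,dx&\leq\mu_\kappa-\frac\beta{2a}\int_MS\,dx-\cG+\sigma\cN,\label{eq.fam1}\\
	\cB&\leq\theta\int_M\abs Z^2dx+C_\theta\cG+\sigma\cN,\label{eq.fam2}\\
	\ell^2\int_M\abs Z^2dx&\leq C\ell^4\int_M\abs{\nabla Z}^2dx+C\cG+\sigma\cN\qquad\text{for all }0<\ell\leq1.\label{eq.fam3}
\end{align}
The density is smooth and satisfies
\begin{equation}\label{eq.fam4}
	\tfrac12\leq m\leq2,\qquad\abs{\nabla m}+\abs{\nabla^2m}\leq C.
\end{equation}
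Here $C=C(n)$ and $C_\theta=C(n,\theta)$ are independent of $\sigma$. In the almost round case, $U_x=M$, $\Phi_x=\Id$ and $0<c(n,\kappa)\leq v_x\leq C$.
\end{prop}

\begin{proof}
If $N$ vanishes somewhere, then $(M,g)=(\Sph^n,g_\kappa)$, and we take the rotations of $v_\kappa$ and $\cG=0$. So assume $N>0$. We write $N=N(x)\leq C\eps$, and use $\iint$ for integration over $[0,D]\times\Sph^{n-1}$ with respect to $dr\,d\omega$.

\emph{Step 1: Jacobi fields.}

Let $\sn(r)=\kappa^{-1/2}\sin(\sqrt\kappa r)$ and $J_\kappa=\sn^{n-1}$. In a parallel frame along $\exp_x(r\omega)$, we have $J_x=\det A$, where
\begin{equation}\label{eq.Duhamel}
	A(r)=\sn(r)\Id-\int_0^r\sn(r-t)Z_\omega(t)A(t)\,dt,\qquad Z_\omega=Z(\cdot,\partial_r,\cdot,\partial_r).
\end{equation}
Since $\abs{Z_\omega(t)}\leq C\min\{\eps,Ne^t\}$, we obtain $\abs A\leq Cre^r$ and
\begin{equation}\label{eq.A}
	\abs{A-\sn\Id}+r\abs{A'-\sn'\Id}\leq CNr^3e^{2r}.
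\end{equation}
Consequently, for all $r\leq D$,
\begin{equation}\label{eq.J}
\begin{aligned}
	J_x&=J_\kappa+\dot J+O(N^2e^{Cr}),\\
	\dot J&:=-\sn(r)^{n-2}\int_0^r\sn(r-t)\sn(t)\tr Z_\omega(t)\,dt=O(Ne^{Cr}).
\end{aligned}
\end{equation}
Write $g_\kappa$ in normal coordinates and let $h_x=\exp_x^*g-g_\kappa$. Differentiating the Jacobi equation with respect to the initial vector gives $\abs{\partial^jh_x}\leq CNe^{Cr}$ for $j\leq4$ on any fixed ball, once $\eps$ is small. Hence every sequence of data $(M,g,\kappa,x)$ with $\eps\to0$ has a subsequence along which
\begin{equation}\label{eq.limit}
	h_x/N\to h\quad\text{in }C^3_{\mathrm{loc}},\qquad\exp_x^*Z/N\to\Rm'(h)\quad\text{in }C^1_{\mathrm{loc}}.
\end{equation}
The limit $h$ is admissible, with the universal bounds $\abs{\partial^jh}\leq Ce^{Cr}$.

\emph{Step 2: transplanting $v_\kappa$.}

Fix a smooth $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,-2]$ and $\chi=0$ on $[-1,\infty)$.

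If $M$ is not almost round, let $D_x=\frac1{20}\log(1/N)<\frac D2$ and $\hat v=\chi(r-D_x)v_\kappa$. Let $U_x\subset T_xM$ be the ball of radius $D_x$, and $\Phi_x=\exp_x$. By \eqref{eq.A}, this is a local diffeomorphism, and $\abs{\nabla^2r}\leq C(1+1/r)$ on $U_x$.

If $M$ is almost round, let $s=4\kappa^{-3/2}\max\abs Z$ and $D_x=D-s$. Note that $s\leq Ce^{3D}\min N\leq Ce^{-7D}$. By the theorems of Klingenberg and Myers \cite{CE}, the injectivity radius is at least $D-s$ and the diameter is at most $D+s$. Let $U_x=M$, $r=d(x,\cdot)$ and
\begin{equation*}
	\hat v=v_\kappa(D)+\chi\Big(\frac{r-D_x}s\Big)\big(v_\kappa(r)-v_\kappa(D)\big).
\end{equation*}
This function is constant near the cut locus, so it is smooth on $M$. By \eqref{eq.Duhamel}, $\abs{J_x}\leq Cs^{n-1}$ for $\abs{r-D}\leq3s$. Hessian comparison gives $\abs{\nabla^2r}\leq C/\min\{r,D-r\}$ for $r\leq D-2s$.

Since $v_\kappa$ is smooth at both poles, Lemma \ref{lem.sphere}(i) shows that in both cases
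\begin{equation}\label{eq.vhat}
	\hat v+\abs{\nabla\hat v}+\abs{\nabla^2\hat v}\leq C_Le^{-Lr}\qquad\text{for all }L>0.
\end{equation}
We will take $v_x$ to be the normalisation of $(1+\varphi_x)\hat v$, where
\begin{equation}\label{eq.phi}
	\varphi_x\in C_c^\infty(\{r<D_x/2\}),\qquad\norm{\varphi_x}_{C^2}<\tfrac1{10}.
\end{equation}
In the integrals defining $\W$, we may replace $\hat v$ by $v_\kappa$ and $\int_{U_x}(\cdot)\,dV$ by $\iint(\cdot)J_x$ \emph{with an error $O(N^3)$}. Indeed, the error is at most $C_Le^{-LD_x}$ in the first case and $C_Le^{-LD}s^n$ in the second, with $L$ arbitrary.

\emph{Step 3: Taylor expansion.}

First let $\varphi_x=0$. Put $e=\abs{\nabla k}^2+na+k-n-\mu_\kappa$, a function of $r$ with $\iint ev_\kappa^2J_\kappa=0$, and
\begin{equation*}
	P_0=\iint(J_x-J_\kappa)v_\kappa^2,\qquad P_1=\iint\big(e(J_x-J_\kappa)+SJ_x\big)v_\kappa^2.
\end{equation*}
Both are $O(N)$, and by Step 2,
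\begin{equation*}
	\W(\Phi_x^*g,\hat v)=\mu_\kappa+\frac{P_1}{1+P_0}+\log(1+P_0)+O(N^3).
\end{equation*}
We integrate the scalar curvature term by parts on a large fixed ball. Let $\zeta=\chi(r/\rho-3)$, where $\rho\geq1$ is chosen below and $\eps$ is so small that $4\rho<D_x$. Let $p(r)$ be the tangential eigenvalue of the rotationally symmetric tensor
\begin{equation*}
	\nabla^2(\zeta v_\kappa^2)-\Delta(\zeta v_\kappa^2)\,g_\kappa-a\zeta v_\kappa^2\,g_\kappa
\end{equation*}
on $(\Sph^n,g_\kappa)$. If $R'_\kappa$ is the linearised scalar curvature at $g_\kappa$, then $h_x(\partial_r,\cdot)=0$ implies
\begin{equation*}
	\iint\zeta v_\kappa^2R'_\kappa(h_x)J_\kappa=\iint p\,(\tr_{g_\kappa}h_x)J_\kappa.
\end{equation*}
Define
\begin{equation*}
	\Lambda(x)=\iint\Big((1-\zeta)v_\kappa^2SJ_\kappa+\big((e+1)v_\kappa^2+2p\big)\dot J\Big).
\end{equation*}
Combining the last formulas yields
\begin{equation}\label{eq.Taylor}
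\begin{aligned}
	\W(\Phi_x^*g,\hat v)-\mu_\kappa-\Lambda(x)
	&=-P_0P_1-\tfrac12P_0^2+\iint\big(S(J_x-J_\kappa)+(e+1)(J_x-J_\kappa-\dot J)\big)v_\kappa^2\\
	&\quad+\iint\Big(\zeta v_\kappa^2\big(S-R'_\kappa(h_x)\big)J_\kappa+p\,\big(J_\kappa\tr_{g_\kappa}h_x-2\dot J\big)\Big)+O(N^3).
\end{aligned}
\end{equation}
Every term on the right vanishes to second order in $h_x$. Along a sequence as in \eqref{eq.limit}, the right side divided by $N^2$ therefore converges to a quadratic expression $Q_\rho(h)$. Here dominated convergence is justified by \eqref{eq.J} and Lemma \ref{lem.sphere}.

As $\rho\to\infty$, $Q_\rho(h)$ converges to the same expression with $\zeta\equiv1$, uniformly in $h$ because of the universal bounds. This expression is $Q(h,0)$. To see this, perform the above computation for the Taylor coefficients of $g_E+th$, with $\kappa=0$ and $\zeta\equiv1$. Then $e+1=\frac{r^2}2-n+1$ and $2p=(n-1-\frac{r^2}2)v_E^2$, so $\Lambda$ vanishes identically.

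Now let $\varphi_x=N\varphi$ for a fixed $\varphi\in C_c^\infty(\R^n)$. This produces no new term of order $N$, since $v_\kappa$ is a critical point. The new terms of order $N^2$, divided by $N^2$, converge to $Q(h,\varphi)-Q(h,0)$. We can thus fix $\rho=\rho(n,\sigma)$ such that, along every sequence as in \eqref{eq.limit} and for every such $\varphi$,
\begin{equation}\label{eq.limsup}
	\limsup N^{-2}\Big(\W\big(\Phi_x^*g,(1+N\varphi)\hat v\big)-\mu_\kappa-\Lambda(x)\Big)\leq Q(h,\varphi)+\frac\sigma4.
\end{equation}

\emph{Step 4: the average of the linear term.}

The quantity $\Lambda(x)$ is linear in $S$ and in $\tr Z_\omega=\Ric(\partial_r,\partial_r)-a$ along the geodesics from $x$. Its coefficients are functions of $r$ that depend only on $n,\kappa,\rho$. By \eqref{eq.Liouville}, $\int\Lambda\,dx=b\int S\,dx$ for a constant $b=b(n,\kappa,\rho)$.

To find $b$, take $g=g_{(1+t)\kappa}$ and let $t\to0$. Then $S=nat$, and \eqref{eq.Taylor} gives $\W(g,\hat v)=\mu_\kappa+bnat+O(t^2)$. On the other hand, scaling identifies this value with $\W(g_\kappa,v,1+t)$ for a normalised $v$ with $\norm{v-v_\kappa}_{C^1}=O(t)$. By criticality and \eqref{eq.beta}, it equals $\mu_\kappa-\frac n2\beta t+O(t^2)$. Therefore
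\begin{equation}\label{eq.Lambda}
	\int_M\Lambda\,dx=-\frac\beta{2a}\int_MS\,dx.
\end{equation}

\emph{Step 5: choice of $\varphi_x$.}

Define
\begin{equation*}
	\norm\psi_x^2=\iint(\psi^2+\abs{\nabla\psi}^2)v_\kappa^2\abs{J_x},\qquad H_x^2=\sum_{j=0}^2\Big|\iint(k'\omega)^{\otimes j}v_\kappa^2(J_x-J_\kappa)\Big|^2.
\end{equation*}
We claim that, for small $\eps$, every $x$ admits $\varphi_x$ as in \eqref{eq.phi} and $G_x\geq0$ such that
\begin{align}
	\W(\Phi_x^*g,v_x)&<\mu_\kappa+\Lambda(x)-G_x+\sigma N^2,\label{eq.pt1}\\
	\norm{\varphi_x}_x^2+H_x^2&<\theta\big\|\abs Z\circ\exp_x\big\|_*^2+C_\theta G_x+\sigma N^2,\label{eq.pt2}\\
	\ell^2\int_{B_1}\abs Z^2\circ\exp_x\,dz&<C\ell^4\int_{B_2}\abs{\nabla Z}^2\circ\exp_x\,dz+CG_x+\sigma N^2\quad\text{for }0\leq\ell\leq1,\label{eq.pt3}
\end{align}
with the constants of Lemma \ref{lem.gauss}. Otherwise, there is a sequence of counterexamples with $\eps\to0$ satisfying \eqref{eq.limit}. Choose $\varphi\in C_c^\infty$ sufficiently close to $\varphi_h$ in $W^{1,2}(\gamma)$, and set $\varphi_x=N\varphi$ and $G_x=N^2G(h)$. Since $N\to0$ and $D_x\to\infty$, \eqref{eq.phi} eventually holds. After division by $N^2$, Lemma \ref{lem.gauss} and \eqref{eq.limsup} show that the three inequalities also eventually hold. This contradiction proves the claim.

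The conditions are open in $x$. In local orthonormal frames, we may thus choose $(\varphi_x,G_x)$ constant on the pieces of a finite Borel partition of $M$. In particular, $m$ is smooth. Let $\cG=\int G_x\,dx$. Integrating \eqref{eq.pt1} and \eqref{eq.pt3}, and using \eqref{eq.Lambda} and \eqref{eq.Liouville}, gives \eqref{eq.fam1} and \eqref{eq.fam3}. Here and below, dimensional factors are absorbed by starting with smaller $\theta$ and $\sigma$.

\emph{Step 6: the density and the Fisher tensor.}

We compute means in polar coordinates $x=\exp_y(r\eta)$ around $y$, with the notation of \eqref{eq.Liouville}. Regard $v_x$ as a function of $(r,\omega)$ for all $r\leq D$, constant for $r\geq D_x$. The area formula gives
\begin{equation}\label{eq.polar}
	(m,\nabla m,mI)(y)=\iint\big(v_x^2,\,2v_x\nabla v_x,\,4\,dv_x\otimes dv_x\big)(r,\omega)\,J_y(r,\eta)+O\big(N(y)^3\big),
\end{equation}
where we now integrate with respect to $dr\,d\eta$. The error occurs only in the almost round case, and comes from $\abs{r-D}\leq s$. The same formula holds for $\nabla^2m$. By \eqref{eq.phi}, the ratio $v_x^2/\hat v^2$ lies in $[\frac35,\frac85]$ for small $\eps$. Hence \eqref{eq.J} and \eqref{eq.vhat} imply \eqref{eq.fam4}.

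Write $v_x=(1+\psi_x)v_\kappa$. Then $\abs{\psi_x}+\abs{\nabla\psi_x}\leq C$. The normalising factor of $v_x$ is $1+O(\norm{\varphi_x}_x+H_x+N^3)$, and the set where $\hat v\neq v_\kappa$ has $v_\kappa^2\abs{J_x}$-measure $O(N^3)$. Therefore
\begin{equation*}
	\norm{\psi_x}_x^2\leq C\big(\norm{\varphi_x}_x^2+H_x^2+N(x)^3\big).
\end{equation*}
If $v_x$ is replaced by $v_\kappa$, the integral in \eqref{eq.polar} differs from $(1,0,c_\kappa g)$ by at most $H_y$. The replacement changes it by at most
\begin{equation*}
	C\iint(1+r)^C\big(\abs{\psi_x}+\abs{\nabla\psi_x}\big)v_\kappa^2\abs{J_y}\leq C\Big(\iint\big(\psi_x^2+\abs{\nabla\psi_x}^2\big)v_\kappa^2\abs{J_y}\Big)^{1/2}.
\end{equation*}
We square, integrate in $y$, and exchange the endpoints by \eqref{eq.Liouville}. This gives
\begin{equation*}
	\cB\leq C\int_M\big(\norm{\varphi_x}_x^2+H_x^2+N^3\big)\,dx.
\end{equation*}
Finally, $\int\norm{\abs Z\circ\exp_x}_*^2\,dx=C\int\abs Z^2dx$ by \eqref{eq.Liouville}. Thus \eqref{eq.pt2} implies \eqref{eq.fam2}.
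\end{proof}

\section{Entropy comparison for general metrics}\label{sec.general}

We now remove the curvature assumption. We use the flow
\begin{equation}\label{eq.flow}
	\partial_tg=-2\Ric+2ag,
\end{equation}
which fixes $g_\kappa$ and differs from Ricci flow by a rescaling and a change of time.

\begin{prop}[Comparison with a remainder]\label{prop.main}
For $n\geq3$ there are $\tau_n,t_1,c>0$, depending only on $n$, with the following property. Let $0<\kappa\leq\tau_n$ and let $(M^n,g)$ be closed, with
\begin{equation*}
	\lambda(g)\geq na,\qquad\nu(g,1)\geq\mu_\kappa-\kappa^2.
\end{equation*}
Then the solution of \eqref{eq.flow} starting at $g$ exists on $[0,t_1]$, and the following hold.
\begin{enumerate}[(i)]
\item $\mu(g,1)\leq\mu_\kappa-c\,\cN$, where $\cN$ is computed for $g(t_1)$.
\item If $\mu(g,1)=\mu_\kappa$, then $g$ has constant curvature $\kappa$.
\item If $g(t_1)$ is almost round and $\pi_1(M)\neq1$, then $\mu(g,1)\leq\mu_\kappa-c'$ for some $c'(n,\kappa)>0$.
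\end{enumerate}
\end{prop}

\begin{proof}
We choose small constants in the order $\theta$, $t_1\leq\frac14$, $\sigma$, $\tau_n$. The symbol $o(1)$ denotes quantities that tend to zero with $\kappa$, uniformly in $(M,g)$, when $\theta,t_1,\sigma$ are fixed. By Proposition \ref{prop.pseudo}, the flow exists on $[0,t_1]$, the injectivity radius of $g(t_1)$ is at least one, and
\begin{equation}\label{eq.curv}
	\abs{\nabla^j\Rm}\leq o(1)\,t^{-1-j/2}\qquad\text{for each }j.
\end{equation}
If $g(t_1)$ is almost round, we lift the flow to the finite universal cover. This preserves these bounds, $\lambda$ and $\cN$. Apply Proposition \ref{prop.family} to $g(t_1)$. The measure $dx$ and all means $[\,\cdot\,]$ refer to this metric.

\emph{Step 1: transporting the family.}

Let $u=e^{-f}$ solve the conjugate heat equation
\begin{equation*}
	-\partial_tu=\Delta u-Su\quad\text{on }M\times[0,t_1],\qquad u(t_1)=m,
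\end{equation*}
and let $E=\Ric+\nabla^2f-ag$. We first show that
\begin{equation}\label{eq.E}
	\abs E\leq\frac1{8t}.
\end{equation}
Put $\mathcal P=-\partial_t-\Delta+2\nabla_{\nabla f}$. Differentiating $-\partial_tf=\Delta f-\abs{\nabla f}^2+S$ and using \eqref{eq.curv}, we find, wherever the respective norms are nonzero,
\begin{align*}
	\mathcal P\abs{\nabla f}&\leq o(1)\big(t^{-1}\abs{\nabla f}+t^{-3/2}\big),\\
	\mathcal P\abs{\nabla^2f}&\leq2\abs{\nabla^2f}^2+o(1)\big(t^{-1}\abs{\nabla^2f}+t^{-1}\abs{\nabla f}^2+t^{-3/2}\abs{\nabla f}+t^{-2}\big).
\end{align*}
The maximum principle, applied backwards in time, gives first $\abs{\nabla f}\leq t^{-1/2}$ and then $\abs{\nabla^2f}\leq\frac1{10t}$. Both bounds hold at $t=t_1$ by \eqref{eq.fam4}, provided $t_1\leq c(n)$. This proves \eqref{eq.E}.

Let $\Psi_t$ be the flow of $-\nabla f$ with $\Psi_{t_1}=\Id$. In this step and the next, we pull back $g,u,f,E$ by $\Psi_t$ without changing notation. Then $\partial_tg=-2E$, and the measure $u\,dV_g$ is constant in time. Define
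\begin{equation*}
	w_x=\frac{v_x}{\sqrt m\circ\Phi_x},\qquad v_x(t)=w_x\cdot\sqrt{u(t)}\circ\Phi_x,\qquad\overline\W(t)=\int_M\W\big(\Phi_x^*g(t),v_x(t)\big)\,dx.
\end{equation*}
Each measure $v_x(t)^2dV$ is constant in time. By Lemma \ref{lem.push}, the original manifold satisfies
\begin{equation}\label{eq.mu}
	\mu(g,1)\leq\overline\W(0).
\end{equation}

Since $[w_x^2]=1$, we have $[\nabla^2(w_x^2)]=0$ for every metric $g(t)$. The tensor
\begin{equation*}
	I_0=[4\,dw_x\otimes dw_x]=I-d\log m\otimes d\log m
\end{equation*}
is independent of $t$. Averaging \eqref{eq.firstvar} therefore gives
\begin{equation}\label{eq.key}
\begin{aligned}
	\overline\W{}'(t)&=2\int_M\big\langle\Ric+\nabla^2f+I_0-\tfrac12g,\,E\big\rangle\,m\,dx\\
	&=\int_M\big(2\abs E^2+2\langle B,E\rangle\big)\,m\,dx-\beta Y(t),
\end{aligned}
\end{equation}
where
\begin{equation*}
	B=I_0-c_\kappa g(t),\qquad Y(t)=\int_M(\tr E)\,m\,dx=\int_M\big(S+\abs{\nabla f}^2\big)\,m\,dx.
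\end{equation*}

\emph{Step 2: the cost of the transport.}

Write $\norm\cdot$ for the norm of $L^2(m\,dx)$, and set $\cE=\int_0^{t_1}\norm E^2dt$. Perelman's formula for the variation of $\mathcal F$ gives $Y'=2\norm E^2+2aY$. Also $Y(0)\geq\lambda(g)-na\geq0$. Hence $Y$ is nonnegative and nondecreasing. This is the only place where the bound on $\lambda$ is used.

Since $\partial_tB=2c_\kappa E$ and $2c_\kappa\leq1$, we have $\big|\partial_t\abs B\big|\leq2\abs E\abs B+\abs E$. By \eqref{eq.E} and Gronwall's inequality, at every point
\begin{equation*}
	\abs B(t)\leq\Big(\frac{t_1}t\Big)^{1/4}\Big(\abs B(t_1)+\int_t^{t_1}\abs E\,dt'\Big).
\end{equation*}
By \eqref{eq.fam4}, $\norm{B(t_1)}^2\leq C\cB$. Consequently,
\begin{equation*}
	\int_0^{t_1}\norm B^2dt\leq Ct_1\cB+4t_1^2\cE.
\end{equation*}
Integrating \eqref{eq.key}, with $2\abs{\langle B,E\rangle}\leq\abs B^2+\abs E^2$ and $\beta\geq0$, we obtain
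\begin{equation*}
	\overline\W(0)\leq\overline\W(t_1)-\tfrac12\cE+Ct_1\cB+\beta t_1Y(t_1).
\end{equation*}
At time $t_1$, we have $\abs{Y-\int S\,dx}\leq C(\cN+\cB)$. Since $Y\geq0$, $t_1\leq\frac1{2a}$ and $\beta/a\leq C\kappa$, it follows that
\begin{equation*}
	\beta t_1Y(t_1)-\frac\beta{2a}\int_MS\,dx\leq C\kappa(\cN+\cB).
\end{equation*}
Inserting \eqref{eq.fam1}, we conclude that for small $\kappa$,
\begin{equation}\label{eq.almost}
	\overline\W(0)\leq\mu_\kappa-\cG-\tfrac12\cE+C_1t_1\cB+2\sigma\cN,\qquad C_1=C_1(n).
\end{equation}

\emph{Step 3: $\cE$ controls the derivatives of the curvature.}

We return to the gauge \eqref{eq.flow} and work on $[t_1/2,t_1]$. There the curvature and each of its derivatives are $o(1)$, and $\frac13\leq u\leq3$. We now let $\norm\cdot$ be the $L^2$-norm of $dV_{g(t)}/\Vol(g(t_1))$, which is comparable to the previous norm. Set $e_j(t)=\norm{\nabla^jZ}^2$. We claim that
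\begin{equation}\label{eq.ej}
	t_1^{j+1}e_j(t_1)\leq C_j\cE+o(1)\big(e_0(t_1)+\cB\big)\qquad\text{for }j\geq1,
\end{equation}
where $C_j$ depends only on $n$ and $j$.

Constant curvature $\kappa$ is stationary under \eqref{eq.flow}, so $(\partial_t-\Delta)Z=\Rm*Z+\kappa*Z$. Hence
\begin{equation}\label{eq.energy}
	\abs{e_j'+2e_{j+1}}\leq o(1)\sum_{i\leq j}e_i.
\end{equation}
Let $X_j=\int_{t_1/2}^{t_1}(t-t_1/2)^je_j\,dt$. For $j=0$, \eqref{eq.energy} gives $e_0(t)\leq2e_0(t_1)+4\int_t^{t_1}e_1$, and thus $X_0\leq e_0(t_1)+4X_1$. For $j\geq1$, we multiply \eqref{eq.energy} by $(t-t_1/2)^{j+1}$ and integrate. Induction yields
\begin{equation}\label{eq.induction}
	t_1^{j+1}e_j(t_1)+X_{j+1}\leq C_jX_1+o(1)e_0(t_1).
\end{equation}

It remains to bound $X_1$. The second Bianchi identity and integration by parts give $e_1\leq2\norm{\dv Z}^2+o(1)e_0$. Furthermore, up to sign, $\dv Z$ is the tensor
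\begin{equation*}
	\nabla_iR_{jk}-\nabla_jR_{ik}=\nabla_iE_{jk}-\nabla_jE_{ik}+\Rm*\nabla f.
\end{equation*}
Pairing this identity with $\dv Z$ and moving the derivative off $E$, we obtain
\begin{equation*}
	e_1\leq C\norm E\,e_2^{1/2}+o(1)\big(e_0+\norm{\nabla u}^2\big).
\end{equation*}
Testing the equation for $u$ with $u-1$ gives $\int_{t_1/2}^{t_1}\norm{\nabla u}^2dt\leq C(\cB+X_0)$. Therefore
\begin{equation*}
	X_1\leq C\cE^{1/2}X_2^{1/2}+o(1)(X_0+\cB).
\end{equation*}
With the bounds for $X_0$ and $X_2$, this implies $X_1\leq C\cE+o(1)(e_0(t_1)+\cB)$. Now \eqref{eq.ej} follows from \eqref{eq.induction}.

\emph{Step 4: absorbing the errors.}

All $e_j$ are now evaluated at $t_1$. We have $e_0\leq\cN$, and so $e_0+\cB\leq3\cN+C_\theta\cG$ by \eqref{eq.fam2}. Combine \eqref{eq.ej} with \eqref{eq.fam3} for $\ell^2=t_1$. For small $\kappa$, we get
\begin{equation}\label{eq.all}
	t_1^{j+1}e_j\leq C_2(\cG+\cE)+2\sigma\cN\qquad\text{for }0\leq j\leq n+4,
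\end{equation}
with $C_2=C_2(n)$. Using \eqref{eq.fam2} again,
\begin{equation}\label{eq.B}
	t_1\cB\leq(\theta C_2+t_1C_\theta)(\cG+\cE)+3\sigma\cN.
\end{equation}
We fix first $\theta$ and then $t_1$ so that $C_1(\theta C_2+t_1C_\theta)\leq\frac18$.

The Sobolev embedding on unit balls gives
\begin{equation*}
	N(x)^2\leq C\int_Me^{-2d(x,y)}\sum_{j\leq n+4}\abs{\nabla^jZ}^2(y)\,dV(y).
\end{equation*}
Since the curvature is small, volume comparison gives $\int e^{-2d(x,y)}dV(x)\leq C$. Thus $\cN\leq C\sum_{j\leq n+4}e_j$. If $\sigma$ is small in terms of $t_1$, then \eqref{eq.all} implies
\begin{equation}\label{eq.N}
	\cN\leq Ct_1^{-n-5}(\cG+\cE).
\end{equation}
Decreasing $\sigma$ once more, we deduce from \eqref{eq.almost}, \eqref{eq.B} and \eqref{eq.N} that
\begin{equation}\label{eq.final}
	\overline\W(0)\leq\mu_\kappa-\tfrac14(\cG+\cE).
\end{equation}
Together with \eqref{eq.mu} and \eqref{eq.N}, this proves (i).

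If $\mu(g,1)=\mu_\kappa$, then $\cN=\cE=0$. So $g(t_1)$ has constant curvature $\kappa$, and the flow acts by diffeomorphisms on $[0,t_1]$. This proves (ii).

In the situation of (iii), we have been working on the universal cover. For a deck transformation $\alpha$, the functions $u$ and $u\circ\alpha$ solve the same linear equation. By \eqref{eq.fam4} and the maximum principle, $u\circ\alpha\leq4u$ at all times. The functions $w_x$ lie between two positive constants depending only on $n$ and $\kappa$. Hence, in the gauge \eqref{eq.flow}, the values of $v_x(0)^2$ at any two points of a fibre have ratio at least some $q(n,\kappa)>0$. This fibrewise bound is all that the proof of Lemma \ref{lem.push} uses. Thus $\mu(g,1)\leq\overline\W(0)-\log(1+q)$, and (iii) follows from \eqref{eq.final}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main1}]
Let $\kappa=\tau\leq\tau_n$ and replace $g$ by $\tau^{-1}g$, so that $\lambda(g)\geq na$. By Lemma \ref{lem.sphere}(iv), it suffices to show that $\nu(g,1)\geq\mu_\kappa$ forces $(M,g)$ to be isometric to $(\Sph^n,g_\kappa)$. Under this assumption, Proposition \ref{prop.main}(i) gives
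\begin{equation*}
	\mu_\kappa\leq\nu(g,1)\leq\mu(g,1)\leq\mu_\kappa.
\end{equation*}
By (ii), $g$ has constant curvature $\kappa$. In particular it is almost round, and (iii) shows that $M$ is simply connected.
\end{proof}

\section{Ricci flow stability of $\Sph^n$ for $n\geq3$}\label{sec.dynamical}

\begin{proof}[Proof of Theorem \ref{thm.main2}]
Rescale as above and take $\delta_n\leq1$. Then $\nu(g,1)\geq\mu_\kappa-\delta_n\kappa^2\geq-C\kappa^2$. We may assume that $\tau_n$ is small enough for Proposition \ref{prop.sharp} to apply. Together with Proposition \ref{prop.main}(i), it shows that the metric $\kappa g(t_1)$ satisfies
\begin{equation}\label{eq.L2}
	\abs{\Rm}\leq C,\qquad\int_M\abs Z^2dx\leq C\delta_n,
\end{equation}
where $Z$ now denotes the deviation from constant curvature one.

Evolve this metric by $\partial_tg=-2\Ric+2(n-1)g$ for a short time depending only on $n$. By the maximum principle and the energy estimate for $Z$, the resulting metric still satisfies \eqref{eq.L2} with a larger $C$. By Shi's estimates, it also satisfies $\abs{\nabla\Rm}\leq C$. By \eqref{eq.Liouville}, there is a point $x$ with
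\begin{equation*}
	\int_{B_5\subset T_xM}\abs Z^2\circ\exp_x\,dz\leq C\delta_n.
\end{equation*}
The function $\abs Z\circ\exp_x$ is $C$-Lipschitz on $B_5$, so $\abs Z\leq C\delta_n^{1/(n+2)}$ on $B(x,4)$. For small $\delta_n$, Myers' argument gives $B(x,4)=M$. The metric is then as pinched as we wish. The theorems of Hamilton \cite{Ham} for $n=3$ and Huisken \cite{Hui} for $n\geq4$ give exponential convergence of the volume-normalised flow to constant curvature. All flows used differ only by rescaling and a change of time, so the same holds for the flow starting at $g$.

For the last statement, choose $\delta(n,\tau)<\min\{\delta_n\tau^2,\,ce^{-20D},\,c'\}$, with the constants of Proposition \ref{prop.main}. Part (i) of that proposition gives $\cN<e^{-20D}$, so $g(t_1)$ is almost round. By part (iii), the space form $M$ is simply connected.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.profile}]
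Testing with a first eigenfunction gives $\mu(g,\tau)\leq\lambda(g)\tau-\frac n2\log\tau+C(g)$. For $\tau\geq1$, we also have $\mu(g_0,\tau)\geq n(n-1)\tau-\frac n2\log\tau-C$. Letting $\tau\to\infty$ in the hypothesis yields $\lambda(g)\geq n(n-1)$. Moreover, $\nu(g,\tau_n)\geq\nu(g_0,\tau_n)-\delta$. We can therefore take $\delta=\delta(n,\tau_n)$ from Theorem \ref{thm.main2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.volume}]
We may assume $V=\Vol(M)\geq(1-\delta)V_n$. Let $\alpha=(1-\delta)^2$. With respect to normalised volume, spherical rearrangement preserves the entropy term and increases the Dirichlet energy by a factor of at most $\alpha^{-1}$. Therefore, for all $s>0$,
\begin{equation}\label{eq.rearrange}
	\mu(g,s)\geq\mu(g_0,\alpha s)+(1-\alpha)n(n-1)s+\frac n2\log\alpha+\log\frac V{V_n}.
\end{equation}
In particular, $\nu(g,\tau_n)\geq\nu(g_0,\tau_n)+(n+1)\log(1-\delta)$. For small $\delta$, Theorem \ref{thm.main2} shows that the flow converges to a round sphere. Monotonicity and constant test functions then give $\nu(g)\leq\nu(g_0)$.

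We finish as in \cite[Section 3]{JLW}. It is shown there that $\mu(g_0,s)$ is attained by constants for $s\geq\frac1{2n}$, and that $\mu(g_0,s)\geq\mu(g_0,\frac1{2n})>\nu(g_0)$ for $s\leq\frac1{2n}$. If $\alpha s\geq\frac1{2n}$, the first three terms on the right of \eqref{eq.rearrange} thus add up to $\mu(g_0,s)$. Otherwise, their sum exceeds $\nu(g_0)$ for small $\delta$. Hence $\nu(g)\geq\nu(g_0)+\log(V/V_n)$, and $V\leq V_n$.
\end{proof}

\begin{rem}\label{rem.cylinder}
Let $g_L$ be the product of a round $\Sph^{n-1}$ of curvature $\frac n{n-2}$ and a circle of length $L$. Then $R=n(n-1)$. We claim that, for $L\geq\tau^{-3}$,
\begin{equation}\label{eq.cylinder}
	\nu(g_L,\tau)\geq-\frac{n^2(n-1)}{3(n-2)}\tau^2-o(\tau^2).
\end{equation}
The entropy $\mu$ of a product is at least the sum of the entropies of its factors, by tensorisation of logarithmic Sobolev inequalities. In view of Lemma \ref{lem.sphere}(iv), it suffices to show that the circle has $\mu\geq-C/L$ at all scales at most one.

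Given a normalised $v$ on the circle, choose a unit arc of $v^2$-mass at most $2/L$. Take $\eta\in C_c^\infty(\R)$ with $\abs{\eta'}\leq C$ and $\sum_j\eta(\cdot+jL)^2=1$, which is locally constant outside two lifts of this arc. Then $\eta v$ is normalised on $\R$, and its $\W$-functional exceeds that of $v$ by at most $C/L$. The Euclidean logarithmic Sobolev inequality proves the claim. Since $\Sph^{n-1}\times\Sph^1$ is not a spherical space form, the order $\tau^2$ in Theorem \ref{thm.main2} is optimal.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm.main3}]
Apply Proposition \ref{prop.sharp} to $\tau^{-1}g$ with $\delta=(8-\eps)\tau^2$. If $\tau_\eps$ is small, the Ricci flow starting at $g$ satisfies $\abs{\Rm}^2<48$ at time $\tau$. In dimension four,
\begin{equation*}
	\abs{\Rm}^2=\abs W^2+2\abs{\Ric^\circ}^2+\tfrac16R^2,
\end{equation*}
where $W$ is the Weyl tensor and $\Ric^\circ$ is the trace-free Ricci tensor.

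If $R_g\geq12$, this bound is preserved, so $\abs W^2+2\abs{\Ric^\circ}^2<\frac16R^2$ at time $\tau$. Margerin \cite{Mar} proved that this condition, with $R>0$, implies convergence of the normalised flow to constant curvature.

If only $\lambda(g)\geq12$, then $\lambda(g(\tau))\geq12$ by monotonicity. So $g(\tau)$ has positive Yamabe constant and mean scalar curvature at least $12$. It follows that
\begin{equation*}
	\int_M\big(\abs W^2+2\abs{\Ric^\circ}^2\big)\,dV<\frac16\int_MR^2\,dV.
\end{equation*}
By the Chern--Gauss--Bonnet formula, this is equivalent to $\int\abs W^2dV<16\pi^2\chi(M)$. Chang, Gursky and Yang \cite[Theorem A]{CGY} showed that this inequality and positivity of the Yamabe constant force $M$ to be diffeomorphic to $\Sph^4$ or $\mathbb{RP}^4$.

Finally, for $n=4$ the right side of \eqref{eq.cylinder} is $-8\tau^2-o(\tau^2)$, which proves optimality.
\end{proof}

\end{document}
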